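\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\F{\mathcal F}
\begin{document}

\title{Optimal transport for multifractal random measures:\\
continuity and its breakdown in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal map from Lebesgue measure on a disk to a log-normal
multifractal random measure with parameter $\gamma\in(0,2)$. For $\gamma<\sqrt2$,
where Rhodes and Vargas obtained a measurable bijection, we prove that the map is
almost surely continuous. For $1.85\le\gamma<2$ we prove that, with positive
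probability, it has uncountably many discontinuities, although the measure has
full support and no atom. The optimal map is therefore not almost surely a
homeomorphism throughout the subcritical range. Applications are given to
geodesics and to transport on small disks.
\end{abstract}

\noindent{\bf Key words or phrases:} Random measures, multiplicative chaos,
optimal transport, Monge--Amp\`ere equation, strict convexity.

\section{Introduction}

Let $X$ be a centered Gaussian field on a neighbourhood of the closed disk
$B_R\subset\R^2$, with covariance
\begin{equation}\label{cov}
\mathrm{Cov}(X(z),X(z'))=\ln\frac1{|z-z'|}+g(z,z').
\end{equation}
For $0<\gamma<2$, Kahane's theory \cite{Kah} gives a meaning to
\[
M(dz)=e^{\gamma X(z)-\frac{\gamma^2}2\E[X(z)^2]}\,dz .
\]
This is the log-normal multifractal random measure (MRM), or Gaussian
multiplicative chaos. Almost surely it is singular, has full support and has no atom.

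Rhodes and Vargas \cite{RV} used optimal transport to give the disk a flat metric
with volume form $M$. In our setting they show that, for $\gamma<\sqrt2$, the
optimal map is a bijection between two Borel sets of full measure. For larger
$\gamma$ they compose several optimal maps. Their metric lives on an abstract
completion, whose relation to the Euclidean topology is left open. By Brenier's
theorem, the optimal map $\chi$ from Lebesgue measure to $M$ exists for every
$\gamma$. The statement one would hope for is that $\chi$ is almost surely a
homeomorphism for every $\gamma<2$.

The purpose of this paper is to disprove that statement. We show that $\chi$ is
continuous for $\gamma<\sqrt2$, and that continuity fails with positive
probability for $1.85\le\gamma<2$.

Caffarelli's regularity theory \cite{Caf} and its extensions \cite{FJ,JS} rest on
a doubling condition which $M$ does not satisfy. In the plane, a lower bound on
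the mass of thin rectangles is enough for continuity. This goes back to
Aleksandrov and Heinz \cite{Ale,Hei}; see \cite{JMM} for rough measures. We prove
such a bound for $\gamma<\sqrt2$ by the method of Shmerkin and Suomala \cite{SS}
(see \cite{FJin} for earlier work on projections of $M$). Discontinuities
produced by point masses are well known, see \cite{MR}. Here there are no point
masses, and a discontinuity has to be built through infinitely many scales. This
construction is the main contribution of the paper.

\section{Background and main results}

\subsection{Reminder on the measures}

We assume that $g$ is continuous, and smooth near the diagonal. For
Theorem~\ref{th:disc} we also assume that the continuous functions of the
Cameron--Martin space of $X$ are dense in $C(B_R)$. Both assumptions hold for the
Dirichlet free field of a domain containing $B_R$. They hold as well for the
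log-normal MRM of \cite{RV}. Indeed its covariance equals $\ln(2T/|z-z'|)$ for
$|z-z'|\le T$, and its spectral density is positive, so that no nonzero measure
on $B_R$ annihilates its Cameron--Martin space. In the notation of \cite{RV} we
have $\psi'(1)=\gamma^2/2$.

The proofs use a reference field. Fix a smooth, radial, positive definite
function $\kappa$ supported in the open unit disk, with $\kappa(0)=1$. Let
$(Z_t)_{t\ge0}$ be the centered Gaussian field with
\[
\E[Z_t(z)Z_s(z')]=\int_0^{s\wedge t}\kappa(e^\tau(z-z'))\,d\tau ,
\]
and let $(\F_t)$ be its filtration. Put $W_t=e^{\gamma Z_t-\gamma^2t/2}$ and
$M_\star=\lim_tW_t\,dz$. Then $M_\star=W_tM^{(t)}$, where $M^{(t)}$ is the chaos
of $Z_{t+\cdot}-Z_t$.

By \cite[Theorem A]{JSW}, two Gaussian fields on a planar domain whose covariance
kernels differ by a function of $H^s_{\rm loc}$, $s>2$, can be coupled on any
relatively compact subdomain so that their difference is continuous. Hence, after
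a similarity sending a small disk of $B_R$ to $B(0,3)$, we may assume that
\begin{equation}\label{couple}
M=e^FM_\star\ \text{ on }B(0,3),\qquad F\text{ random and continuous.}
\end{equation}

\subsection{Optimal transport for MRM}

Let $\lambda_R$ be the normalized Lebesgue measure on $B_R$, and let
$\overline M$ be the normalized restriction of $M$ to $B_R$. Let $\chi=\nabla v$
be the optimal map from $\lambda_R$ to $\overline M$, and let $u$ be the Legendre
transform of $v$ (see Appendix~\ref{app}).

\begin{theorem}\label{th:cont}
Let $\gamma<\sqrt2$. Almost surely, $u$ is strictly convex on $B_R$, and $\chi$
has a version which maps $B_R$ continuously onto itself.
\end{theorem}

In this range, \cite[Theorems 2.3 and 2.4]{RV} provide the inverse map $\Gamma$,
defined on a set of full $M$-measure, and the completion of that set for the
distance $|\Gamma(z)-\Gamma(z')|$. Theorem~\ref{th:cont} shows that the inclusion
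of the set in $B_R$ extends to a continuous map from the completion onto $B_R$.

\subsubsection{The strongly intermittent case}

For $\sqrt2<\gamma<2$ put
\[
Q=\frac2\gamma+\frac\gamma2,\qquad c=\Big(\frac\gamma{\sqrt2}-1\Big)^2,\qquad
\theta=\frac{Q^2}2-2 .
\]
Note that $0<c<0.18$ and $\gamma Q-\sqrt2\gamma=1+c$. We consider the condition
\begin{equation}\label{cond}
3\theta(1+c)(2+c)<c .
\end{equation}
At $\gamma=1.85$ its left side is below $0.084$ and its right side is above
$0.094$. Since $\theta$ decreases and $c/((1+c)(2+c))$ increases with $\gamma$,
it holds for all $\gamma\in[1.85,2)$.

\begin{theorem}\label{th:disc}
Let $1.85\le\gamma<2$, or more generally assume \eqref{cond}. With positive
probability, there are uncountably many interior points of $B_R$ at which the
subdifferential of $v$ contains a nontrivial segment. On this event, every
version of $\chi$ is discontinuous at each of these points, and no optimal map
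from $\overline M$ to $\lambda_R$ is both continuous and injective.
\end{theorem}

\begin{remark}
We do not decide the range $\sqrt2\le\gamma<1.85$ beyond \eqref{cond}, and we do
not expect \eqref{cond} to be sharp. Nor do we prove that the event of
Theorem~\ref{th:disc} has probability one for a fixed disk, but see
Corollary~\ref{cor:small}.
\end{remark}

\section{Applications}

\subsection{Geodesics}

For $\gamma<\sqrt2$, the geodesic of \cite{RV} joining $z$ and $z'$ is
$s\mapsto\chi(s\Gamma(z)+(1-s)\Gamma(z'))$. In \cite[Section 3.1]{RV} it is
conjectured to have Euclidean dimension $1+\gamma^2/8$. This is not so.

\begin{corollary}
Let $\gamma<\sqrt2$. Almost surely all geodesics are continuous curves in $B_R$.
For $\overline M\otimes\overline M$-almost every $(z,z')$ the geodesic is
rectifiable, and so has dimension $1$.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{th:cont}, $\chi$ is the continuous gradient of a
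convex function on $\R^2$. It is thus locally of bounded variation, and has
finite variation on the bounded segments of almost every line. Finally,
$(\Gamma(z),\Gamma(z'))$ has law $\lambda_R\otimes\lambda_R$.
\end{proof}

\subsection{Transport on small disks}

\begin{corollary}\label{cor:small}
Consider the log-normal MRM of \cite{RV} with $1.85\le\gamma<2$. Almost surely,
the integers $n$ for which the optimal map of the disk $B_{2^{-n}}$ has no
continuous version form a set of positive density.
\end{corollary}

\begin{proof}
For large $n$, the fields $X(2^{-n}\cdot)$ on the unit disk, tested against
functions of mean zero, form a stationary Gaussian sequence. Its covariances tend
to $0$, so it is mixing. The normalized chaos is a fixed function of the field
modulo constants. Apply Birkhoff's theorem and Theorem~\ref{th:disc}.
\end{proof}

\section{Proofs}

Here is the idea behind Theorem~\ref{th:disc}. We follow the level curves of
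$\partial_yu$, which we call threads. Threads whose levels fill an interval of
length $d$, and which lie in a strip of width $\omega$, are almost straight if
the strip has mass much less than $\omega d^2$. For $\gamma>\sqrt2$ a typical
strip has mass $\omega^{1+c}$, much less than its area. At each scale we find a
high peak of the measure near each end of the strip. The right peak gathers the
threads. The left peak spreads them in proportion to its own mass, which offers
many thinner strips in which to look for the next two peaks. In the limit we get
a straight thread, along which $u$ is affine.

\subsection{Fundamental result}\label{sec:fund}

This subsection is deterministic. Let $\mu$ be a finite measure with compact
support. Let $u,v$ be its potentials when the target is the centered disk of area
$\mu(\R^2)$, and suppose that this disk has radius $R_\mu\le1$. Write $(x,y)$ for
points of the source and $(q,p)$ for points of the target.

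For $|p|<R_\mu$ we use the classical partial Legendre transform
\[
U(x,p)=\max_y\,(py-u(x,y))=\min_q\,(v(q,p)-qx).
\]
It is concave in $x$ and convex in $p$. Its right derivative
$Y(x,p)=\partial_p^+U(x,p)$ attains the maximum and is nondecreasing in $p$. The
\emph{thread} $p$ is the graph of $Y(\cdot,p)$. Let $P_p$ be the measure
$-\partial_x^2U(\cdot,p)$. Then, for Borel $\Phi\ge0$,
\begin{equation}\label{mass}
\int\Phi\,d\mu=\iint\Phi(x,Y(x,p))\,P_p(dx)\,dp .
\end{equation}
Indeed, $(q,p)\in\partial u(x,y)$ if and only if $y\in\partial_pU(x,p)$ and
$q\in\partial_x(-U)(x,p)$. For almost every $(q,p)$ the only such $(x,y)$ is
$\nabla v(q,p)$, so that $y=Y(x,p)$. For fixed $p$, the map $q\mapsto x$ sends
Lebesgue measure to $P_p$.

For $x_0<x<x_1$, let $\bar U(p)$ and $\bar Y(p)$ be the linear interpolations at
$x$ of the values of $U(\cdot,p)$ and $Y(\cdot,p)$ at $x_0$ and $x_1$. The
\emph{defect} of $(x_0,x,x_1)$ is
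\[
D(p)=U(x,p)-\bar U(p)=\int G(s)\,P_p(ds),\qquad
G(s)=\frac{(x\wedge s-x_0)_+(x_1-x\vee s)_+}{x_1-x_0}.
\]
We have $D\ge0$, $D'=Y(x,\cdot)-\bar Y$ almost everywhere, and
$G(s)\le\min(s-x_0,x_1-s)_+$.

\begin{lemma}\label{lem:straight}
If the threads of $[p-\delta,p+\delta]$ stay in a set $E$ over $[x_0,x_1]$, then
\[
\bar Y(p-\delta)-\epsilon\le Y(x,p)\le\bar Y(p+\delta)+\epsilon,
\qquad\epsilon=\frac4{\delta^2}\int_EG\,d\mu .
\]
\end{lemma}

\begin{proof}
The quantity
$Af=4\delta^{-2}\big(\int_{p+\delta/2}^{p+\delta}f-\int_p^{p+\delta/2}f\big)$ is
an average of $f'$ over $[p,p+\delta]$. Hence
$Y(x,p)\le AU(x,\cdot)=A\bar U+AD\le\bar Y(p+\delta)+4\delta^{-2}\int_p^{p+\delta}D$.
Now use \eqref{mass}. The lower bound is symmetric.
\end{proof}

\paragraph{Parameters.}
Fix $\gamma$ satisfying \eqref{cond}. We choose $\xi>0$ small, then $\eta>0$
small in terms of $\xi$, then $t_1$ large. Define $k$ by
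$(1+c)k=c/4-0.36\,\xi$, and put $t_j=(3/2)^{j-1}t_1$. When the stage $j$ is fixed
we drop the index, and a star marks the quantities of stage $j+1$. Set
\begin{gather*}
r=e^{-t},\qquad h=t^2r,\qquad H=r^{1-\xi/2},\qquad w=r^{3/2-k},\qquad
\rho=r^{(3+c)/2},\\
m=r^{1+c-0.8\xi},\qquad m'=r^{1+c-2\xi},\qquad d=r^{c/2-\xi/2},\qquad
d_+=r^{c/2-0.75\xi}.
\end{gather*}
Thus $r^*=r^{3/2}$ and $r^*/w=r^k$. We write $A\lesssim B$ if
$A\le r^{-C\eta}B$ for an absolute constant $C$, and $A\approx B$ if also
$B\lesssim A$. We write $A\ll B$ if $A\le r^{\xi/200}B$. Since $\eta$ is small,
a gain $\ll$ absorbs the losses $\lesssim$.

\paragraph{Chains.}
A \emph{chain} consists of affine functions $\ell_j$, numbers $a_j,b_j$ and
points $z_j=(a_{j+1},y_j)$, $z_j'=(b_{j+1},y_j')$. We require that $a_1=0$,
$b_1=1$, that $\ell_1$ is constant, and that at each stage
\begin{gather*}
a^*-a,\ b-b^*\in[1/t,4/t],\qquad |y-\ell(a^*)|\le r,\qquad|y'-\ell(b^*)|\le r,\\
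|\ell^*(a^*)-y|\le w/4,\qquad \ell^*(b^*)=y' .
\end{gather*}
Then $a_j\le0.1$, $b_j\ge0.9$, and $|\ell^*-\ell|\le2r$ on $[0,1]$. Let
$K=B(z,r)$ and $K'=B(z',r)$. Let $S(\omega)$ be the strip of points over $[0,1]$
within vertical distance $\omega$ of the graph of $\ell$. We call $\mu$
\emph{adapted} to the chain if, at each stage $j$:
\begin{itemize}
\item[(m1)] $\mu\big(S(\omega)\setminus\bigcup_{i\le j}(K_i\cup K_i')\big)
\lesssim\omega^{1+c}$ for $r\le\omega\le1$;
\item[(m2)] $\mu(B(z',\rho))\approx m'$ and
$\mu(K'\setminus B(z',\rho))\lesssim r^{1+c}$;
\item[(m3)] $\mu(K)\lesssim m$, and every rectangle in $B(z,3w)$ with sides $w$
and $\omega\in[r^*/2,w]$ has mass $\gtrsim m(\omega/w)^{1+c}$;
\item[(m4)] $\mu(K\cap S^*(5h^*))\lesssim m(r^*/w)^{1+c}$.
\end{itemize}
A \emph{beam} of stage $j$ is an interval $J=[p_-,p_+]$ with $2d\le|J|\le d_+$
such that, with heights measured from $\ell$:
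\begin{itemize}
\item[(b1)] $|Y|\le H$ on $[a,b]\times J$;
\item[(b2)] $|Y(a,\cdot)|\le4h$ and $|Y(b,\cdot)|\le r$ on $J$;
\item[(b3)] $Y(a,p_-+d)\le-h$ and $Y(a,p_+-d)\ge h$.
\end{itemize}

\begin{proposition}\label{prop:step}
If $\mu$ is adapted to a chain, every beam of stage $j$ contains a beam of stage
$j+1$.
\end{proposition}

\begin{proof}
Replacing $u(x,y)$ by $u(x,y+\ell(x))$ subtracts $\ell$ from $Y$, leaves $P_p$
unchanged and gives a $2$-Lipschitz function. So we measure heights from $\ell$.
Among the disks of stages $\le j$, only $K$, $K'$ and those of stage $j-1$ meet
$\{a\le x\le b\}$. The latter are centered above $a$ and $b$. Since
$r_{j-1}m'_{j-1}\le r^{1+c}$, $H^{1+c}\le m$ and $\rho m'\le m$, properties
(m1)--(m3) give
\begin{equation}\label{weighted}
\int_{S(H)\setminus B(z',\rho)}\min(x-a,b-x)_+\,d\mu\lesssim m,\qquad
\int_{S(H)}\min(x-a,b^*-x)_+\,d\mu\lesssim m .
\end{equation}

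\emph{Step 1: the right peak gathers the threads.}
Let $D$ be the defect of $(a,b^*,b)$, and let $J'$ be the set of threads which
meet $B(z',\rho)$. The function $\varphi(p)=U(b^*,p)-py'+u(z')$ is convex and
nonnegative, and $\varphi\le C\rho$ on $J'$. The function $\tilde D=D-\varphi$ is
concave, with derivative $y'-\bar Y$. By (b2), (b3) and monotonicity, this
derivative is at most $-r$ to the right of $J$, at least $r$ to the left of $J$,
and at most $5h$ in absolute value on $J$. Put $L=\max\tilde D+C\rho$. By (m2)
and \eqref{mass},
\[
m'\lesssim\int_{J'}D\le\int(\tilde D+C\rho)_+\le L(d_++L/r).
\]
As $rd_+^2\ll m'$, we get $L\gtrsim(rm')^{1/2}=r^{1+c/2-\xi}$. This is
$\gg hd_++\rho$, so $D\ge\tilde D\ge L/2$ on $J$. By (b1), \eqref{mass} and
\eqref{weighted},
\[
|J\setminus J'|\lesssim m/L\lesssim r^{c/2+0.2\xi}\ll d .
\]
Thus $J'$ contains points of $J$ within $d/10$ of each end. By convexity of
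$\varphi$,
\begin{equation}\label{pinned}
|Y(b^*,p)-y'|\le C\rho/d\le r^*\qquad\text{for }p\in[p_-+0.2d,\ p_+-0.2d].
\end{equation}

\emph{Step 2: the threads surround the left peak.}
Put $J_2=[p_-+0.3d,p_+-0.3d]$ and $J_3=[p_-+0.9d,p_+-0.9d]$. Apply
Lemma~\ref{lem:straight} on $[a,b^*]$ with $\delta=d/10$. By \eqref{weighted},
$\epsilon\lesssim m/d^2\ll r$. With (b2), (b3) and \eqref{pinned} this gives
$|Y|\le5h$ on $[a,b^*]\times J_2$. It also shows that, over $[a,1/4]$, the top
thread of $J_3$ is above $h/2$ and the bottom one is below $-h/2$. Hence every
thread which meets $K$ belongs to $J_3$.

Put $d_1=(m/r)^{1/2}=r^{c/2-0.4\xi}\ll d$. On $J_2$, the defect of $(a,a^*,b^*)$
is $10h$-Lipschitz and has integral $\lesssim m$. Averaging it over intervals of
length $d_1$ bounds it by $\lesssim m/d_1+hd_1\lesssim m/d_1$. Therefore
\begin{equation}\label{pressure}
P_p([a^*-r,a^*+r])\lesssim m/d_1\qquad(p\in J_2).
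\end{equation}
Next apply Lemma~\ref{lem:straight} on $[a,a^*]$ and on $[a^*,b^*]$ with
$\delta=d^*$. In both cases $G(s)\le Ct|x-a^*|\min(s-a,b^*-s)$, so
$\epsilon\lesssim|x-a^*|\,m/(d^*)^2$. Put $\vartheta=r^{1-c/2}$, which is
$\gg m/(d^*)^2+th$. For $p\in J_3$ and $x\in[a,b^*]$ we obtain
\begin{equation}\label{slope}
Y(a^*,p-d^*)-\vartheta|x-a^*|\le Y(x,p)\le Y(a^*,p+d^*)+\vartheta|x-a^*| .
\end{equation}
From now on heights are measured from $\ell^*$. The slopes of $\ell$ and $\ell^*$
differ by $O(r)$, so \eqref{slope} holds in these coordinates too.

\emph{Step 3: lower bounds.}
For an interval $I\subset[-w,w]$ put $J(I)=\{p:Y(a^*,p)\in I\}\subset J_3$. The
choice of $k$ gives
\begin{equation}\label{arith}
d_1(r^*/w)^{1+c}=d^*r^{-0.01\xi},\qquad d_+(r^*/w)^{1+c}=d_+^*\,r^{0.015\xi}.
\end{equation}
Let $I$ be open with $|I|\ge2r^*$, and let $I'$ be its middle half. By (m3), the
box $[a^*-w,a^*+w]\times I'$ has mass $\gtrsim m(|I|/w)^{1+c}$. By \eqref{slope}
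and $\vartheta w\ll r^*$, the threads which meet this box belong to $J(I)$,
except for a set of length at most $2d^*$. By \eqref{pressure} and \eqref{arith},
the exceptional threads carry a negligible part of its mass. Thus
\begin{equation}\label{lower}
\int_{J(I)}P_p([a^*-w,a^*+w])\,dp\gtrsim m\Big(\frac{|I|}w\Big)^{1+c},\qquad
|J(I)|\gtrsim d_1\Big(\frac{|I|}w\Big)^{1+c}\gg d^* .
\end{equation}
Let $J^*$ be the closed interval obtained by removing a length $2d^*$ from each
end of $J([-4h^*,4h^*])$. By \eqref{pinned} it satisfies (b2) at stage $j+1$. By
\eqref{lower} for $I=\pm(h^*,4h^*)$, it satisfies (b3) and $|J^*|\ge2d^*$.

\emph{Step 4: $|J^*|\le d^*_+$.}
Put $l=wr^{-1-\xi}$, so that $r\ll l\ll1/t$. Now let $D$ be the defect of
$(a^*-l,a^*,a^*+l)$. On $J([-w,w])$, whose length is at most $d_+$, the function
$U(a^*,\cdot)$ oscillates by at most $wd_+$. So $D$ is within $wd_+$ of a concave
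function there. Given $p\in J^*$, it follows that $D\le D(p)+2wd_+$ on at least
one of the two parts into which $p$ cuts this interval. That part contains
$J((w/2,w))$ or $J((-w,-w/2))$, so $D$ has integral $\gtrsim lm$ over it, by
\eqref{lower}. Since $wd_+\ll lm/d_+$, we get
\[
D\gtrsim lm/d_+\quad\text{on }J^* .
\]
By \eqref{slope}, the threads of $J^*$ satisfy $|Y|\le4h^*+\vartheta|x-a^*|$. In
$K$ they therefore stay in $S^*(5h^*)$, because $\vartheta r\ll r^*$. For
$|x-a^*|\le l$ they stay in $S^*(2r^{1+k})$, because $2k+c/2+\xi<1/2$. By (m4),
(m1) at stage $j+1$ and \eqref{mass},
\[
\int_{J^*}D\lesssim l\big(m(r^*/w)^{1+c}+r^{(1+k)(1+c)}\big)
\lesssim lm(r^*/w)^{1+c}.
\]
Hence $|J^*|\lesssim d_+(r^*/w)^{1+c}\ll d_+^*$, by \eqref{arith}.

\emph{Step 5: property (b1).}
Let $H_i=6h2^{-i}$, and let $n=O(t)$ be the first index with $H_n\le H^*$. Put
\[
\omega_i=\frac{n+1-i}{4(n+1)}\min(H_i,w),\qquad J^i=J([-\omega_i,\omega_i]).
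\]
Then $J^*\subset J^n$. We show by induction on $i\le n$ that $|Y|\le H_i$ on
$[a^*,b^*]\times J^i$. For $i=0$ this follows from Step 2. Let $i<n$. By
\eqref{lower}, $J^i$ contains the $\delta_i$-neighbourhood of $J^{i+1}$, where
$\delta_i\gtrsim d_1\min(H_i/w,1)^{1+c}$. As in \eqref{weighted},
\[
\int_{S^*(H_i)}\min(x-a^*,b^*-x)_+\,d\mu\lesssim H_i^{1+c}+(r^*)^{1+c-2\xi}.
\]
Both terms are $\ll H_i\delta_i^2$. For the first one, if $H_i\ge w$ then
$H_i^c\lesssim r^c\ll d_1^2$. If $H_i\le w$ then, by \eqref{arith},
\[
H_i\delta_i^2\gtrsim H_i(d^*)^2(H_i/r^*)^{2+2c}\ge H_i^{1+c}(r^*)^{-\xi}.
\]
For the second one, $H_i\ge H^*$ gives
$H_i\delta_i^2\gtrsim H^*(d^*)^2(H^*/r^*)^2=(r^*)^{1+c-2.5\xi}$.

Now apply Lemma~\ref{lem:straight} on $[a^*,b^*]$ with $\delta=\delta_i$. We have
$\epsilon\le H_i/4$, and $|\bar Y|\le\max(\omega_i,r^*)\le H_i/4$ on $J^i$. So
$|Y|\le H_i/2$ on $J^{i+1}$, which completes the induction.
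\end{proof}

\begin{corollary}\label{cor:flat}
If $\mu$ is adapted to a chain and there is a beam of stage $1$, then the nested
beams shrink to a point $p_\infty$ such that $U(\cdot,p_\infty)$ is affine on
$[1/4,3/4]$.
\end{corollary}

\begin{proof}
The defect of $(1/4,1/2,3/4)$ is continuous. By (b1) and (m1), its average over
the beam of stage $j$ is $\lesssim H^{1+c}/d$, which tends to $0$. So it vanishes
at $p_\infty$.
\end{proof}

\subsection{Gaussian estimates}

We use three standard facts (see \cite{Kah,RVs}).
\begin{itemize}
\item[(g1)] The field $Z_{s+\cdot}-Z_s$ is independent of $\F_s$ and is a copy of
$Z$ dilated by $e^{-s}$. Its restrictions to sets at mutual distance at least
$e^{-s}$ are independent.
\item[(g2)] Uniformly in $s\le s'$, the oscillation of $Z_\tau(z)-Z_s(z)$, for
$\tau\in[s',s'+1]$ and $z$ in a disk of radius $O(e^{-s'})$, has a Gaussian tail.
\item[(g3)] The $M_\star$-mass of a disk has moments of all negative orders. The
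maximum of $Z_s/s$ on a unit segment tends to $\sqrt2$ in probability.
\end{itemize}

\begin{lemma}\label{lem:unif}
For large $t$, with probability at least $1-e^{-t}$, the following hold in
$B(0,2)$ for all $0\le s\le s'\le2t$.
\begin{itemize}
\item[(i)] $Z_s$ oscillates by at most $\eta t$ on each disk of radius $10e^{-s}$.
\item[(ii)] Each segment of length at least $e^{-s}/t$ contains a point where
$Z_{s'}-Z_s\ge\sqrt2(s'-s)-\eta t$. The same is true for $-Z$.
\item[(iii)] $M_\star(B(z,e^{-s}))\ge\exp(-\gamma Qs+\gamma Z_s(z)-\eta t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Properties (i) and (iii) follow from (g2), (g3) and a union bound over integer
times and grid points. For (ii), take $\epsilon<\eta/10$ so small that, with
probability at least $1-e^{-2t}$, $|Z_{s'}-Z_s|\le\eta t/4$ whenever
$s'-s\le\epsilon t$. This settles the case $s'\le s_1:=s+\epsilon t$. Otherwise,
a given segment contains $e^{\epsilon t/2}$ subsegments of length $e^{-s_1}$ at
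mutual distance at least $e^{-s_1}$. By (g1) and (g3), independently and with
probability at least $1/2$, each of them contains a point where
$Z_{s'}-Z_{s_1}\ge\sqrt2(s'-s_1)-\eta t/4$. The probability of failure is thus
doubly exponentially small. Take a union bound over a net of $e^{O(t)}$ segments
and times, and use (g2).
\end{proof}

Put $\sigma=\sqrt2/\gamma<1$ and $t_0=0$.

\begin{lemma}\label{lem:moment}
Let $\ell_j$ be $\F_{t_{j-1}}$-measurable affine functions, with $\ell_1$
constant and $|\ell_{j+1}-\ell_j|\le2r_j$ on $[0,1]$. Then, for
$r_j\le\omega\le1$,
\[
\E[M_\star(S_j(\omega))^\sigma]\le C^j\omega^{\sigma(1+c)} .
\]
Moreover, there is $\eta'>0$ such that, for large $t$, every fixed rectangle $E$
with sides $e^{-2t}\le\omega\le L\le4$ satisfies
\begin{equation}\label{rect}
\P\big(M_\star(E)>e^{\eta t}L^{\gamma Q}(\omega/L)^{1+c}\big)\le e^{-\eta't}.
\end{equation}
\end{lemma}

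\begin{proof}
By (g2) and the Cameron--Martin formula, a disk $\Delta$ of radius $O(e^{-s'})$
satisfies
\[
\E\sup_\Delta(W_{s'}/W_s)^\sigma\le Ce^{(1-\sigma\gamma^2/2)(s'-s)} .
\]
Let $\omega=e^{-s}$ with $t_{n-1}\le s\le t_n$ and $n\le j$. Cover $S_j(\omega)$
by $O(1/\omega)$ disks of radius $O(\omega)$, centered at points $(x,\ell_n(x))$.
For each $i<n$, such a disk lies in the $\F_{t_{i-1}}$-measurable disk of radius
$O(r_i)$ around $(x,\ell_i(x))$. Condition successively on
$\F_s,\F_{t_{n-1}},\dots,\F_{t_1}$, using Jensen's inequality for $M^{(s)}$. This
bounds the $\sigma$-th moment of the mass of each disk by
$C^n\omega^{2\sigma+\sigma\gamma^2/2-1}$. Sum over the disks, using $\sigma<1$
and $\sigma\gamma Q-2=\sigma(1+c)$.

For \eqref{rect} we may assume $L=e^{-s}\le1$. Then
$M_\star(E)\le\sup_EW_s\cdot M^{(s)}(E)$. As $Z_s$ has variance at most $2t$, the
first factor is at most $e^{\eta t/2}L^{\gamma^2/2}$ outside an event of
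exponentially small probability. The second factor is distributed as $L^2$ times
the mass of a $1\times(\omega/L)$ rectangle. Apply the first part to a fixed
line, and then Markov's inequality.
\end{proof}

\paragraph{Peaks.}
At each stage we use two pairs $(T,\beta)$. The left pair is given by
$re^{-T}=w$ and $\beta=0.8\xi$. The right pair is given by
$re^{-T}=\rho r^{2\xi}$ and $\beta=2\xi$. For either pair put
\[
\alpha(s)=Q+\gamma^{-1}{\bf 1}_{\{s\ge T-\beta t\}},\qquad
A=\frac12\int_0^T\alpha^2,\qquad\varpi=e^{2T-A}=e^{-\theta T-O(\xi t)},
\]
and let $\Lambda=e^{-T}\mathbb Z^2\cap B(0,1/2)$. A prime marks the quantities
of the right pair. A point $z$ is a (left or right) \emph{peak} if
\[
\Big|Z_{t+s}(z)-Z_t(z)-\int_0^s\alpha\Big|\le t^{2/3}\qquad\text{for all }s\le T.
\]
At a peak, the Girsanov density
$\mathcal E(z)=\exp\big(\int_0^T\alpha(s)\,dZ_{t+s}(z)-A\big)$ equals
$e^{A+O(t^{2/3})}$.

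\begin{lemma}\label{lem:peak}
For fixed $\zeta$, the set $\zeta+r\Lambda$ contains a peak with probability at
least $\varpi e^{-O(t^{2/3})}$.
\end{lemma}

\begin{proof}
Let $N$ be the number of peaks. By Girsanov's theorem,
$\E N=\varpi e^{O(t^{2/3})}$. If $|z-z'|\ge re^{-s}$, the increments at $z'$
after time $t+s$ are independent of the whole path at $z$. Since $\alpha\ge2$,
they follow the prescribed profile with probability at most
$e^{-2(T-s)+O(t^{2/3})}$. There are $O(e^{2(T-s)})$ grid points at distance of
order $re^{-s}$ from $z$. Summing over integers $s$ gives
$\E N^2\le e^{O(t^{2/3})}\E N$. Conclude with
$\P(N\ge1)\ge(\E N)^2/\E N^2$.
\end{proof}

\subsection{Construction of adapted chains}

Put $N_j=\lceil e^{t_j^{3/4}}/(\varpi_j\varpi_j')\rceil$. We have
$T_j+T_j'\le(1+c/2+2\xi)t_j$, and \eqref{cond} says that
$\frac32\theta(1+c/2)<c/(4(1+c))$. So for small $\xi$,
\begin{equation}\label{room}
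2N_jt_j^3r_j\le w_{j-1}/4\qquad(j\ge2).
\end{equation}
This is the only use of \eqref{cond}.

An \emph{index} of stage $j$ is a triple
$(i,e,e')\in\{1,\dots,2N_j\}\times\Lambda_j\times\Lambda_j'$. A sequence of
indices defines a chain as follows. The line $\ell_j$ passes through $z'_{j-1}$
and $z_{j-1}+(0,it_j^3r_j)$; for $j=1$ it is the horizontal line at height
$it_1^3r_1$. Let $\zeta$ be the leftmost point of this line over
$[a+2/t,a+3/t]$ at which $Z_t=(\sqrt2-\eta)t$. If there is none, take the left
endpoint. Define $\zeta'$ in the same way over $[b-3/t,b-2/t]$. Put
$z_j=\zeta+re$ and $z_j'=\zeta'+re'$.

By \eqref{room} this is a chain. For fixed indices, $\ell_j$ is
$\F_{t_{j-1}}$-measurable and $z_j,z_j'$ are $\F_{t_j}$-measurable. We call a
sequence \emph{admissible} if all its $z_j$ are left peaks and all its $z'_j$ are
right peaks.

\begin{proposition}\label{prop:chain}
With probability tending to $1$ as $t_1\to\infty$, the following hold. Every
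finite admissible sequence, including the empty one, has two admissible
extensions with different values of $i$. Moreover, $M_\star$ is adapted to the
chain of every infinite admissible sequence.
\end{proposition}

\begin{proof}
We work on the event of Lemma~\ref{lem:unif} for all $t=t_j$. By (ii) and
continuity, $Z_t$ does take the value $(\sqrt2-\eta)t$ at $\zeta$ and $\zeta'$.
By (i),
\begin{equation}\label{coarse}
r^2W_t\approx r^{1+c}\qquad\text{on }K\cup K'.
\end{equation}

\emph{Extensions.} Fix the indices of the stages before $j$ and condition on
$\F_{t_j}$. The points $\zeta,\zeta'$ of the $2N_j$ lines are at mutual distance
at least $t^2r$. By (g1) and Lemma~\ref{lem:peak}, these lines carry both peaks
independently, each with probability at least $\varpi\varpi'e^{-O(t^{2/3})}$. So
each half of the family contains such a line, except with probability at most
$\exp(-e^{t^{3/4}/2})$. This beats the number $e^{O(t)}$ of index sequences.

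\emph{Lower bounds.} At a peak $z$, with $s=t+T$, \eqref{coarse} gives
\[
e^{-\gamma Qs+\gamma Z_s(z)}\approx r^{1+c-\beta}.
\]
By (iii) this proves the lower bound in (m2). For a rectangle as in (m3), apply
(ii) to the middle half of its axis, with $e^{-s}=w$ and $e^{-s'}=\omega/4$. By
(i) and (iii), the disk of radius $\omega/4$ around the point obtained has mass
$\gtrsim m(\omega/w)^{\gamma Q-\sqrt2\gamma}=m(\omega/w)^{1+c}$.

\emph{Upper bounds.} We use a first moment and a change of measure along the
chain, in the spirit of \cite{KP}. Fix a sequence of $j$ indices. Let $\Q$ have
density $\prod_{n\le j}\mathcal E(z_n)\mathcal E(z_n')$. The $2j$ stochastic
integrals involved are orthogonal, because their base points are far apart. By
Girsanov's theorem, under $\Q$ the field $Z$ is a copy $\hat Z$ of the original
field, with increments independent of the past, plus a drift. Hence
$M_\star=e^{\gamma f}\hat M$, where $\hat M$ is the chaos of $\hat Z$ and $f$ is
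the sum over the $2j$ points $z$ of the functions
\[
\int_0^T\alpha(s)\,\kappa(e^{t+s}(\cdot-z))\,ds .
\]
These functions are supported in the disjoint disks $K_n,K_n'$. Let $z$ be one of
the $2j$ points, and let $z''$ belong to its disk. Put
$L=\max(|z''-z|,re^{-T})$. Then
\begin{equation}\label{drift}
e^{\gamma f(z'')}\le(r/L)^{\gamma Q}r^{-\beta},
\end{equation}
and the factor $r^{-\beta}$ can be dropped when $L\ge r^{1-\beta}e^{-T}$. For a
right peak this threshold is $\rho$.

Consider the following bounds, for dyadic $\omega$ and $L$.
\begin{itemize}
\item[(a)] At stage $j$: $\hat M(S(\omega))\lesssim\omega^{1+c}$ for
$r\le\omega\le1$.
\item[(b)] At stage $j$: $\hat M^{(t)}(B(z,L))\lesssim r^2(L/r)^{\gamma Q}$ for
$r^2\le L\le2r$, and the same at $z'$.
\item[(c)] At stage $j-1$, if $j\ge2$:
$\hat M^{(t)}(B(z,L)\cap S^*(5h^*))\lesssim r^2(L/r)^{\gamma Q}(r^*/L)^{1+c}$ for
$w\le L\le2r$.
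\end{itemize}
The sets in (b) and (c) are measurable for the corresponding $\F_t$. So by
Lemma~\ref{lem:moment} and scaling, these bounds fail with $\Q$-probability at
most $e^{-\eta''t_j}$, for some $\eta''>0$. On the event of admissibility, the
density of $\Q$ is $\prod_{n\le j}e^{A_n+A_n'+O(t_n^{2/3})}$. Hence the
$\P$-probability that (a), (b) or (c) fails for some admissible sequence of
length $j$ is at most
\[
e^{-\eta''t_j}\prod_{n\le j}N_n\varpi_n\varpi_n'\,e^{O(t_n^{2/3})}
\le e^{-\eta''t_j+O(t_j^{3/4})}.
\]
The sum over $j$ tends to $0$ as $t_1\to\infty$.

Finally, (a) gives (m1), because $M_\star=\hat M$ outside the disks. In $K$ and
$K'$ we have $M_\star=W_te^{\gamma f}\hat M^{(t)}$. Summing over dyadic annuli
and using \eqref{coarse} and \eqref{drift}, we see that (b) gives the upper
bounds in (m2) and (m3), and that (c) gives (m4).
\end{proof}

\subsection{Proof of Theorem \ref{th:disc}}

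Use the coupling \eqref{couple}, and take $t_1$ so large that the event of
Proposition~\ref{prop:chain} has probability at least $1/2$. Fix a realization in
this event and an admissible first index, and measure heights from $\ell_1$.
Unindexed parameters are those of stage $1$, and $o(\cdot)$ refers to
$t_1\to\infty$. We first modify the density of $M$ so as to create a beam.

Let $E=[\frac1{2t},1-\frac1{2t}]\times[-H/2,H/2]$. It contains all the disks
$K_j,K_j'$ of the chains which start with this index, and
$M_\star(E)\lesssim m'=o(d^2)$. Consider
\[
\mu_0=M_\star|_E+25\pi d^2\big(\delta_{(0,2h)}+\delta_{(0,-2h)}+2\delta_{(1,0)}\big),
\qquad R_0:=R_{\mu_0}=(10+o(1))d .
\]
If $\nabla v(q,p)=(1,0)$ and $\nabla v(q',p')$ is another point of the support,
monotonicity of $\nabla v$ gives $q'\le q+O(tHd)$. Comparing areas, we find that
$\nabla v=(1,0)$ on $\{q>R_0/4\}$. In the same way, $\nabla v=(0,\pm2h)$ on
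$\{q<-R_0/4\}$. The sets sent to these two atoms have equal areas and are
separated by a line $p=p_0$, so $p_0=o(d)$. For $x\in[0,1]$ and $|p|\le R_0/2$ it
follows that
\[
U(x,p)=\min_{|q|\le R_0/4}(v(q,p)-qx).
\]
Hence, on this set, $|Y|\le H/2$, $Y(1,p)=0$, $Y(0,p)=2h\,{\rm sign}(p-p_0)$ for
$p\ne p_0$, and $|\partial_xU|\le R_0/4$. So $J_1=[-2d,2d]$ satisfies (b1)--(b3)
with room to spare.

By stability (Appendix~\ref{app}) and the convexity properties of $U$, there is a
weak neighbourhood $\mathcal U$ of $\mu_0$ with the following property. For
$\mu\in\mathcal U$, the interval $J_1$ is a beam, and $|\partial_xU|\le R_\mu/3$
on $[1/4,3/4]\times J_1$.

Let $\mathcal O$ be the set of $f\in C(B_R)$ such that $e^fM\in\mathcal U$,
$f+F<1$ on $[0,1]\times[-2,2]$, and $f+F>-1$ on $E$. This set is open. It is not
empty: let $e^f$ decrease to $e^{-F}{\bf 1}_E$, and add three bumps with the
required masses, supported in $\{x<0\}\cup\{x>1\}$ and shrinking to the three
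atoms.

For $f\in\mathcal O$, the measure $\mu=e^fM$ is adapted to all the admissible
chains with our first index. Corollary~\ref{cor:flat} gives a point $p_\infty$
for each of them. Let $-q_\infty$ be the slope of $U(\cdot,p_\infty)$ on
$[1/4,3/4]$. Then $(q_\infty,p_\infty)$ is interior to the target. It belongs to
$\partial u(x,Y(x,p_\infty))$ for all $x\in[1/4,3/4]$, so
$\partial v(q_\infty,p_\infty)$ contains a nontrivial segment. Two extensions
with different $i$ have disjoint beams, by (b2), because their lines are at least
$t_j^3r_j>8h_j$ apart at $x=a_j$. We thus obtain uncountably many such points.

It remains to remove the density. Take a countable dense subset of $C(B_R)$ in
the Cameron--Martin space of $X$. One of its elements $f$ belongs to
$\mathcal O$ with positive probability. By the Cameron--Martin theorem, the laws
of $e^fM$ and $M$ are equivalent. Normalizing the masses only rescales the
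potentials, so the first assertion follows. The other assertions are recalled in
Appendix~\ref{app}.\qed

\subsection{Proof of Theorem \ref{th:cont}}

We first show that, almost surely, for each rational $L\in(0,1)$ there is
$c_L>0$ such that
\begin{equation}\label{proj}
M_\star(E)\ge c_L|E|\quad\text{for all closed rectangles }E\subset B(0,2)
\text{ with a side of length }L.
\end{equation}
As $\gamma^2/2<1$, we can choose $\alpha>\gamma$ and $\beta$ with
$0<\gamma\alpha-\gamma^2/2<\beta<1$. Put $s_n=2n+1$,
$\Delta_n=Z_{(n+1)^2}-Z_{n^2}$ and
\[
V_n=e^{\gamma\Delta_n-\gamma^2s_n/2}\min\big(1,(1+\alpha s_n-\Delta_n)_+\big),
\qquad\Pi_n=\prod_{n_0\le i<n}V_i .
\]
For large $n_0$ and $n\ge n_0$ we have $V_n\le e^{\beta s_n}$,
$\E V_n\ge1-n^{-2}$ and $\Pi_n\le e^{\beta n^2}$.

Let $A_n(S)$ be the average of $\Pi_n$ on a segment $S$ of length $L$. Cut $S$
into pieces of length between $e^{-n^2}$ and $2e^{-n^2}$. Given $\F_{n^2}$, the
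contributions of the even pieces to $A_{n+1}(S)$ are independent, and so are
those of the odd pieces. Each is at most $e^{s_n}$ times the contribution of the
same piece to $A_n(S)$, which is at most $2e^{-(1-\beta)n^2}/L$. On
$\{A_n(S)\ge1/4\}$, Hoeffding's inequality gives
\[
\P\big(A_{n+1}(S)<(1-3n^{-2})A_n(S)\,\big|\,\F_{n^2}\big)
\le2\exp(-e^{(1-\beta)n^2/2}).
\]
With probability tending to $1$ as $n_0\to\infty$, we have
$|\nabla\Delta_n|\le e^{2n^2}$ on $B(0,3)$ for all $n\ge n_0$. Then $\Pi_n$ and
$\Pi_{n+1}$ are $e^{4n^2}$-Lipschitz. Take a union bound over a net of segments
of mesh $e^{-5n^2}$. With probability tending to $1$, we obtain by induction
\[
\inf_SA_{n+1}(S)\ge(1-3n^{-2})\inf_SA_n(S)-n^{-2}\ge1/2\qquad(n\ge n_0).
\]
Since $W_{n^2}\ge W_{n_0^2}\Pi_n$, Fubini's theorem and weak convergence give
\eqref{proj}. By \eqref{couple}, the same bound holds locally for $M$.

We conclude with the argument of Aleksandrov and Heinz. Suppose that $u$ is
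affine on a segment of $B_R$. After a change of coordinates,
$[-2L,2L]\times\{0\}$ is a small subsegment in the interior of the disk. Subtract
from $u$ the supporting affine function at $0$ with the largest vertical slope.
Then $u\ge0$, $u=0$ on the subsegment, and $u(0,y)=o(y)$ as $y\downarrow0$. By
convexity, $u(x,y)\le\frac12u(0,2y)=o(y)$ for $|x|\le L$. So on
$E_\omega=[-L/2,L/2]\times[\omega/2,\omega]$ all subgradients satisfy
$q=o(\omega)$ and $p=o(1)$. Hence $M(E_\omega)=o(\omega)$, which contradicts
\eqref{proj}.

Thus $u$ is strictly convex on $B_R$. The function
$\zeta\mapsto\max_{z\in B_R}(z\cdot\zeta-u(z))$ is therefore $C^1$ on $\R^2$, and
it extends $v$. Its gradient is a continuous version of $\chi$. The image of
$B_R$ is a compact subset of $B_R$ of full $M$-measure, so it is all of
$B_R$.\qed

\appendix
\section{Background about optimal transport theory}\label{app}

We use the following classical facts (see \cite{Vil1,Vil2}). Let $\Omega$ be a
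closed disk, and let $\mu$ be a compactly supported measure of mass $|\Omega|$.
\begin{enumerate}
\item There is a convex function $v$ on $\Omega$, unique up to a constant, whose
gradient pushes Lebesgue measure forward to $\mu$. This gradient is the optimal
map for the quadratic cost. Its values lie in the support of $\mu$ almost
everywhere.
\item The function $u(z)=\max_{\zeta\in\Omega}(z\cdot\zeta-v(\zeta))$ satisfies
$|\partial u(E)|=\mu(E)$ for Borel sets $E$. For $\zeta$ interior to $\Omega$, we
have $\zeta\in\partial u(z)$ if and only if $z\in\partial v(\zeta)$.
\item (Stability.) If the measures converge weakly, with supports in a fixed
compact set, then the functions $v$ converge uniformly up to constants, after
rescaling the disks to a fixed one.
\item If $\partial v(\zeta)$ is not a single point, no version of $\nabla v$ is
continuous at the interior point $\zeta$. If the support of $\mu$ is a disk, a
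continuous optimal map in the reverse direction is a continuous selection of
$\partial u$, and so equals $\nabla u$ inside the disk. It is then constant on
the relative interior of every segment contained in $\partial v(\zeta)$.
\end{enumerate}

\end{document}
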